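\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cpw}{C_{\mathrm{pw}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
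\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Averaged SGD in Semi-Discrete Optimal Transport:\\ A Short Proof of the Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Stochastic Gradient Descent (SGD) for semi-discrete Optimal Transport (OT). Genans, Godichon-Baggioni, Vialard and Wintenberger showed that averaged projected SGD estimates the OT potential at rate $\mathcal O(1/n)$ and the OT map at the minimax rate $\mathcal O(1/\sqrt n)$, for MTW costs on compact domains and for the quadratic cost on unbounded ones. Their proof rests on the regularity and strong convexity theorems of Kitagawa, Mérigot and Thibert, which they extend to unbounded supports. We give a short, self-contained proof that uses neither theorem. Since the masses of the Laguerre cells sum to one, an upper bound on each mass already gives a two-sided expansion, and this upper bound can be read off along rays. Restricted strong convexity follows from one application of the Poincaré--Wirtinger inequality. The proof also identifies the exact leading constant of the mean squared error.
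\end{abstract}

\section{Introduction}

Semi-discrete Optimal Transport (OT) sends a continuous measure $\mu$ to a measure $\nu$ with finitely many atoms. Its semi-dual is a finite-dimensional convex problem whose objective $H$ is an expectation under $\mu$. It can therefore be solved by SGD from samples alone, as proposed in \cite{genevay}.

On the statistical side, Pooladian, Divol and Niles-Weed \cite{pooladian} proved that $1/\sqrt n$ is the minimax rate for the OT map in the compact quadratic setting. Genans, Godichon-Baggioni, Vialard and Wintenberger \cite{ggvw} then proved that averaged Projected SGD (PSGD) attains this rate without regularization, also for MTW costs and for unbounded supports. A variant with decreasing entropic regularization is studied in \cite{drag}. The main theorem of \cite{ggvw}, from which the rate for the map follows, is an $\mathcal O(1/n)$ bound on the mean squared error of the averaged potential.

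Most of the work behind that theorem is geometric. It uses the $C^{2,\alpha}$ regularity of $H$, which \cite[Sections 3--4, Appendix B]{kmt} obtains from transversality estimates between the facets of a Laguerre cell. It also uses a spectral gap for the Hessian \cite[Theorem 5.1]{kmt}. Both results are carried to unbounded supports in \cite{ggvw}, by a partition of unity and a comparison of graph Laplacians. For the quadratic cost there are more direct approaches to differentiability \cite{sadhu,jeon}, which still analyze how facets meet. For instance, \cite[Lemmas 6--7]{jeon} obtains an expansion for smooth log-concave densities by comparing prisms over the facets outside a tube around their junctions.

This leads to two questions:\\
(i) Can $\nabla H$ be expanded at the optimum without looking at the junctions of facets?\\
(ii) Can the curvature that SGD needs be obtained without a Hessian?

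\medskip\noindent\textbf{Contributions.}
We answer both questions positively, and obtain a proof of the main theorem of \cite{ggvw} (Theorem~\ref{th:main} below) that uses only textbook analysis and probability. For (i), we follow each ray from an interior point of a cell and keep only one constraint that stops it. Discarding the other constraints gives an upper bound on the mass of the cell, and conservation of mass turns the upper bounds into an expansion (Proposition~\ref{prop:expansion}). For (ii), we apply the Poincaré--Wirtinger inequality to a truncated difference of two $c$-transforms (Lemma~\ref{lem:rsc}). Each argument covers the compact and non-compact cases together. Table~\ref{tab} compares the two proofs. The printed statements of \cite{ggvw} need three adjustments, which are explained in Remarks~\ref{rem:statement} and~\ref{rem:map}.

\begin{table}[ht]
\centering\small
\caption{The geometric inputs of the two proofs}\label{tab}
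\begin{tabular}{lll}
\toprule
\textbf{Step} & \textbf{In \cite{ggvw}} & \textbf{Here}\\
\midrule
Expansion of $\nabla H$ & transversality \cite{kmt}, partition of unity & rays, conservation of mass\\
Restricted strong convexity & spectral gap \cite{kmt}, graph Laplacians & one test function\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. Varying a convex body through its radial function is the method of \cite{hlyz}, extended to weighted measures in \cite{kl}. Our use of conservation of mass is a form of the classical fact that a function which is both semiconcave and semiconvex is differentiable \cite{cs}. The truncation in Lemma~\ref{lem:rsc} is the usual one leading from a Poincaré inequality to a Cheeger inequality. Han and Zhu \cite{hanzhu} also combine a duality estimate directly with an $L^1$ Poincaré inequality, to prove stability of potentials. The averaging scheme follows \cite{polyak}, the projection set comes from \cite{ggvw}, and the slab argument for the map comes from \cite[Lemma 5.5]{bk}.

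\section{Background}

\subsection{Optimal transport}

Let $\mu$ have a density $f_\mu$ on $\RR^d$. Let $\nu=\sum_{i=1}^Mw_i\delta_{y_i}$, with $M\ge2$ distinct atoms and $w_{\min}:=\min_iw_i>0$. The cost $c$ is non-negative, and we write $c_i=c(\cdot,y_i)$. For $\bg\in\RR^M$, the $c$-transform, the Laguerre cells and their masses are
\[
\bg^c=\min_i\,(c_i-g_i),\qquad \LL_i(\bg)=\{\bg^c=c_i-g_i\},\qquad G_i(\bg)=\mu(\LL_i(\bg)).
\]
Let $I_\bg(x)$ be the first index attaining the minimum, and put $T(\bg)(x)=y_{I_\bg(x)}$.

\paragraph{The semi-dual problem.}
We minimize the convex function
\[
H(\bg)=-\int\bg^c\,\dd\mu-\langle\bw,\bg\rangle .
\]
We always work under Assumption~\ref{as:A} or~\ref{as:B} below. Then each $c_i$ is integrable and the level sets of $c_i-c_j$ are $\mu$-negligible for $i\neq j$. So $\sum_iG_i=1$, and by dominated convergence $H$ is $C^1$ with $\nabla H=G-\bw$.

Write $\osc\bg=\max_ig_i-\min_ig_i$. The function $H$ is invariant under adding multiples of $\one=(1,\dots,1)$, and $H(\bg)\ge w_{\min}\osc\bg-\max_i\int c_i\,\dd\mu$. Hence it has a minimizer $\bg^*$, the \textbf{OT potential}, and $G(\bg^*)=\bw$. The \textbf{OT map} is $T_{\mu,\nu}=T(\bg^*)$ and the \textbf{OT cost} is $-H(\bg^*)$. Errors are measured by $\|\bu\|_v=\|\Pi\bu\|$, where $\Pi$ is the orthogonal projection onto $\one^\perp$.

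\subsection{Stochastic gradients}

Let $\mathbf e_1,\dots,\mathbf e_M$ be the canonical basis. For $X\sim\mu$, the vector $\mathbf e_{I_\bg(X)}-\bw$ is orthogonal to $\one$ and has norm at most $2$. Its mean is $\nabla H(\bg)$ and its covariance is
\[
\Sigma(\bg)=\diag(G(\bg))-G(\bg)G(\bg)^\top .
\]
We write $\Sigma=\Sigma(\bg^*)=\diag(\bw)-\bw\bw^\top$.

\section{Projected SGD on the semi-dual}

As in \cite{ggvw}, choose a compact set $K_0$ with $\mu(K_0)\ge1-\frac12w_{\min}$, and set
\[
R=\max_i\sup_{K_0}c_i>0,\qquad \C=[-R,R]^M .
\]

\begin{lemma}[Projection set]\label{lem:proj}
Every minimizer of $H$ satisfies $\osc\bg^*\le R$.
\end{lemma}

\begin{proof}
The cell $\LL_j(\bg^*)$ has mass $w_j$, so it contains a point $x\in K_0$. For every $i$ we then have $g_i^*-g_j^*\le c_i(x)-c_j(x)\le R$.
\end{proof}

We normalize $\bg^*$ so that $\max_ig_i^*=-\min_ig_i^*=R-\ell$, where $\ell\ge R/2$. The minimizers $\bg^*+t\one$ that lie in $\C$ form the segment $S=\{\bg^*+t\one:|t|\le\ell\}$.

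Given $\bg_0\in\C$, i.i.d.\ samples $X_k\sim\mu$ and steps $\gamma_k=\gamma_1k^{-b}$ with $\gamma_1>0$, PSGD computes
\begin{equation}\tag{PSGD}
\zeta_k=\mathbf e_{I_{\bg_{k-1}}(X_k)}-\bw,\qquad
\bg_k=\Proj_\C(\bg_{k-1}-\gamma_k\zeta_k),\qquad
\bar\bg_n=\frac1{n+1}\sum_{k=0}^n\bg_k .
\end{equation}
The projection clips each coordinate to $[-R,R]$.

\section{Convergence analysis of PSGD}

We use the two settings of \cite{ggvw}. A probability measure $\varrho$ satisfies the Poincaré--Wirtinger inequality if
\begin{equation}\tag{PW}\label{PW}
\|F-\EE_\varrho F\|_{L^1(\varrho)}\le\Cpw\|\nabla F\|_{L^1(\varrho)}\qquad\text{for all }F\in C^1(\RR^d).
\end{equation}

\begin{assumption}[Compact case, MTW cost]\label{as:A}
The set $K=\Supp\mu$ is compact and $\mu$ satisfies \eqref{PW}. The $c_i$ are $C^2$ near $K$, and $\nabla c_i\ne\nabla c_j$ on $K$ for $i\ne j$. For each $i$ there is a $C^2$ diffeomorphism $\exp_i$ from a compact convex set $\X_i$ onto $K$ such that every $(c_i-c_j)\circ\exp_i$ has convex sublevel sets.
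\end{assumption}

\begin{assumption}[Non-compact case]\label{as:B}\leavevmode

\noindent\textbf{(B1)} $c(x,y)=\frac12\|x-y\|^2$, and $\mu$ has a finite second moment.

\noindent\textbf{(B2)} For some compact $K$ with $\mu(K)\ge1-\frac14w_{\min}$, the measure $\mu(\cdot\mid K)$ satisfies \eqref{PW}.

\noindent\textbf{(B3)} For some $R_0>1$, consider the shells $Q_0=\{\|x\|\le R_0\}$ and $Q_m=\{R_0+m-2\le\|x\|\le R_0+m\}$, $m\ge1$. If $\omega_m$ is the modulus of continuity of $f_\mu$ on $Q_m$, then for some modulus $\omega$,
\[
\sum_{m\ge0}(R_0+m)^{d-1}\sup_{Q_m}f_\mu<\infty,\qquad
\sum_{m\ge0}(R_0+m)^{d-1}\omega_m(\delta)\le C\omega(\delta).
\]
\end{assumption}

For $\alpha\in(0,1]$, we say that \textbf{$f_\mu$ is $\alpha$-Hölder} if it is $\alpha$-Hölder on $K$ under Assumption~\ref{as:A}, and if (B3) holds with $\omega(\delta)=\delta^\alpha$ under Assumption~\ref{as:B}.

\subsection{Properties of the semi-dual}

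Two properties of $H$ are enough. The first is an expansion at the single point $\bg^*$.

\begin{proposition}[Expansion at the optimum]\label{prop:expansion}
Under Assumption~\ref{as:A} or~\ref{as:B}, if $f_\mu$ is $\alpha$-Hölder, then the Hessian $A=\nabla^2H(\bg^*)$ exists, $A\one=0$, and
\[
\|\nabla H(\bg^*+\bu)-A\bu\|\le C\|\bu\|_v^{1+\alpha}\qquad\text{for all }\bu\in\RR^M .
\]
\end{proposition}

The second property requires no regularity of the density. Let $L=\max_{i,j}\sup_K\|\nabla c_i-\nabla c_j\|$.

\begin{lemma}[Restricted strong convexity]\label{lem:rsc}
Under Assumption~\ref{as:A} or~\ref{as:B}, for all $\bu\in\RR^M$,
\[
\langle\nabla H(\bg^*+\bu),\bu\rangle\ge\frac{3w_{\min}\,\|\bu\|_v^2}{M^3(\osc\bu+\Cpw L)} .
\]
\end{lemma}

In particular, $\bg^*$ is unique up to constants. For $\bg\in\C$ we have $\osc(\bg-\bg^*)\le3R$, so
\begin{equation}\label{eq:rsc}
\langle\nabla H(\bg),\bg-\bg^*\rangle\ge\eta\|\bg-\bg^*\|_v^2,\qquad \eta=\frac{3w_{\min}}{M^3(3R+\Cpw L)} .
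\end{equation}
Letting $\bu\to0$ shows that $\lambda$, the smallest eigenvalue of $A$ on $\one^\perp$, is at least $3w_{\min}/(M^3\Cpw L)$. We write $A^+$ for the pseudo-inverse of $A$.

\subsection{Convergence rates}

\begin{theorem}[Non-averaged iterates]\label{th:last}
Under Assumption~\ref{as:A} or~\ref{as:B}, for $b\in(\frac12,1)$ and every integer $q\ge1$,
\[
\EE\|\bg_n-\bg^*\|_v^{2q}=\mathcal O(n^{-qb}).
\]
\end{theorem}

Averaging improves the rate to $1/n$. This is the main theorem, \cite[Theorem 4.5]{ggvw}.

\begin{theorem}[Averaged iterates]\label{th:main}
Under Assumption~\ref{as:A} or~\ref{as:B}, if $f_\mu$ is $\alpha$-Hölder and $b\in(\frac1{1+\alpha},1)$, then
\[
\EE\|\bar\bg_n-\bg^*\|_v^2=\frac{\tr(A^+\Sigma A^+)}{n+1}+o(1/n)\le\frac1{\lambda^2(n+1)}+o(1/n).
\]
Without the Hölder condition, $\EE\|\bar\bg_n-\bg^*\|_v^2=\mathcal O(n^{-b})$ for every $b\in(\frac12,1)$.
\end{theorem}

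\begin{remark}\label{rem:statement}
The term $1/(\lambda^2(n+1))$ is printed with an equality sign in \cite{ggvw}, where the proof gives an upper bound. It can only be an upper bound, because $\tr(A^+\Sigma A^+)\le(1-\|\bw\|^2)/\lambda^2$.

Under Assumption~\ref{as:B}, our Hölder condition is the one used in the proof in \cite{ggvw}, which sums the Hölder constants of the shells. Appendix~\ref{app:examples} shows that the theorem is false if one assumes only a global Hölder bound together with (B3) for some other modulus.
\end{remark}

\section{OT cost and map estimation}

The rates transfer to the map and the cost through a stability bound. Let $\Delta=\max_{i,j}\|y_i-y_j\|$, and let $C_\mu$ bound the densities of the variables $c_i(X)-c_j(X)$, $i\ne j$, for $X\sim\mu$.

\begin{theorem}[Stability]\label{th:stab}
Under Assumption~\ref{as:A} or~\ref{as:B}, if $f_\mu$ is bounded, then $C_\mu$ can be taken finite. For all $\bg,\bg'\in\RR^M$ and $p\in[1,\infty)$,
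\[
\|T(\bg)-T(\bg')\|_{L^p(\mu)}^p\le\Delta^pC_\mu M^2\osc(\bg-\bg'),\qquad
H(\bg)-H(\bg^*)\le C_\mu M^2\osc(\bg-\bg^*)^2 .
\]
\end{theorem}

The density is automatically bounded under Assumption~\ref{as:B} or the Hölder condition. Since $\osc\bu\le\sqrt2\|\bu\|_v$, Theorems~\ref{th:last} and~\ref{th:main} give the following.

\begin{corollary}\label{cor:map}
In the setting of Theorem~\ref{th:stab}, for $b\in(\frac12,1)$ and $\hat\bg_n\in\{\bg_n,\bar\bg_n\}$,
\[
\EE\|T(\hat\bg_n)-T_{\mu,\nu}\|_{L^p(\mu)}^p=\mathcal O(n^{-b/2}),\qquad \EE H(\hat\bg_n)-H(\bg^*)=\mathcal O(n^{-b}).
\]
If $f_\mu$ is $\alpha$-Hölder and $b\in(\frac1{1+\alpha},1)$, then
\[
\EE\|T(\bar\bg_n)-T_{\mu,\nu}\|_{L^p(\mu)}^p=\mathcal O\Big(\frac{M^2}{\lambda\sqrt n}\Big),\qquad \EE H(\bar\bg_n)-H(\bg^*)=\mathcal O(1/n).
\]
\end{corollary}

\begin{remark}\label{rem:map}
We measure the error of the map by the $p$-th power of the norm, as do Theorems 5.1 and 5.3 of \cite{ggvw}; the exponent is missing from Corollary 5.2 there. Boundedness of $f_\mu$ is implicit in their use of \cite[Lemma 5.5]{bk}, and Appendix~\ref{app:examples} shows that it cannot be dropped.
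\end{remark}

The rates for the map and the potential cannot be improved.

\begin{theorem}[Minimax lower bounds]\label{th:minimax}
Let $d=1$, $c(x,y)=\frac12|x-y|^2$ and $\nu=\frac12(\delta_0+\delta_1)$. Taking infima over estimators based on $n$ samples and suprema over unit-variance Gaussian measures $\mu$,
\[
\inf_{\hat T}\sup_\mu\EE\|\hat T-T_{\mu,\nu}\|_{L^p(\mu)}^p\gtrsim\frac1{\sqrt n},\qquad
\inf_{\hat\bg}\sup_\mu\EE\|\hat\bg-\bg^*\|_v^2\gtrsim\frac1n .
\]
\end{theorem}

\section{Conclusion and discussion}

The minimax rate of averaged PSGD needs only an expansion of $\nabla H$ at one point and a lower bound on $\langle\nabla H(\bg),\bg-\bg^*\rangle$. Both can be proved directly, without the regularity theory of $H$ on a neighborhood of the optimum. The convexity of the cells in their charts is used for the expansion and for Theorem~\ref{th:stab}, but not for Lemma~\ref{lem:rsc} or Theorem~\ref{th:last}. We have not tried to optimize the dependence on $M$.

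\appendix
\bigskip
\noindent{\LARGE\textbf{Appendix}}

\medskip
Appendices~\ref{app:H} and~\ref{app:rates} contain the whole proof of Theorem~\ref{th:main}. The letter $C$ denotes a constant that may change from line to line. It may depend on the OT problem and the parameters of the algorithm, but not on $\bu$, $k$ or $n$.

\section{Properties of the semi-dual}\label{app:H}

\subsection{Expansion at the optimum: proof of Proposition~\ref{prop:expansion}}

Fix $i$. Under Assumption~\ref{as:A} we work in the chart $\X=\X_i$: functions are composed with $\exp_i$, and $\rho$ is the density of $\mu$ in the chart. The Jacobian is Lipschitz, so $\rho$ is $\alpha$-Hölder, and we extend it to a non-negative $\alpha$-Hölder function on $\RR^d$. Under Assumption~\ref{as:B} we take $\X=\RR^d$ and $\rho=f_\mu$. In both cases, the cell $\LL_i(\bg^*+\bu)$ is the closed convex set
\[
P(\bu)=\{x\in\X:\phi_j(x)\le u_i-u_j\ \text{ for all }j\ne i\},\qquad \phi_j=c_i-c_j-g_i^*+g_j^* .
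\]
The set $P(0)$ has positive measure, while $\partial\X$ and the sets $\{\phi_j=0\}$ are negligible. After a translation, we may therefore assume that all $\phi_j$ are negative on a closed ball $B(0,r)\subset\X$.

\medskip\noindent\textbf{Step 1: one constraint per ray.}
Let $\Theta$ be the set of unit vectors $\theta$ whose ray leaves $P(0)$ at a point $z=z(\theta)$ where some $\phi_j$ vanishes. Let $j=j(\theta)$ be the first such index. On every other ray, $P(0)$ already contains all the points of $\X$, so the cell can gain no mass there.

Fix $\theta\in\Theta$. The convex set $\{\phi_j\le0\}$ contains $B(0,r)$, so $\langle\nabla\phi_j(z),x-z\rangle\le0$ for all $x\in B(0,r)$. Maximizing over $x$ gives
\[
a=a(\theta):=\langle\nabla\phi_j(z),z\rangle\ge r\|\nabla\phi_j(z)\|\ge\kappa>0,
\]
with $\kappa$ independent of $\theta$. By Taylor's formula, $\phi_j(tz)\ge a(t-1)-C_0(t-1)^2$ whenever $tz\in\X$. Here $C_0$ is uniform, because either $\X$ is compact or $\phi_j$ is affine. Fix $C_1>4C_0/\kappa^3$ and put
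\[
t_\bu=1+\frac{u_i-u_j}{a}+C_1\|\bu\|^2 .
\]
For small $\bu\ne0$, uniformly in $\theta$, we have $0\in P(\bu)$ and $|t_\bu-1|\le2\|\bu\|/\kappa\le\frac12$. Moreover, either $t_\bu z\notin\X$ or $\phi_j(t_\bu z)>u_i-u_j$. So $t_\bu z\notin P(\bu)$, and by convexity $P(\bu)$ meets the ray only inside $[0,t_\bu z]$.

\medskip\noindent\textbf{Step 2: an upper bound on the mass.}
Let $\dd\sigma=\|z(\theta)\|^d\,\dd\theta$ on $\Theta$. In polar coordinates, Step 1 gives
\begin{equation}\label{eq:polar}
G_i(\bg^*+\bu)-w_i\le\int_\Theta\int_1^{t_\bu}t^{d-1}\rho(tz)\,\dd t\,\dd\sigma,
\end{equation}
where the inner integral is oriented. For $|t-1|\le\frac12$ we have
\begin{equation}\label{eq:star}
\int_\Theta\rho(tz)\,\dd\sigma\le C,\qquad \int_\Theta|\rho(tz)-\rho(z)|\,\dd\sigma\le C|t-1|^\alpha .
\end{equation}
This is immediate under Assumption~\ref{as:A}, since $z$ is bounded. Under Assumption~\ref{as:B} it is checked in Step 4. By \eqref{eq:star}, replacing $t^{d-1}\rho(tz)$ with $\rho(z)$ in \eqref{eq:polar} costs at most $C\|\bu\|^{1+\alpha}$. Hence, for small $\bu$,
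\[
r_i(\bu):=G_i(\bg^*+\bu)-w_i-\Lambda_i(\bu)\le C\|\bu\|^{1+\alpha},\qquad
\Lambda_i(\bu):=\int_\Theta\frac{u_i-u_{j(\theta)}}{a(\theta)}\,\rho(z)\,\dd\sigma .
\]
The form $\Lambda_i$ is linear and $\Lambda_i(\one)=0$.

\medskip\noindent\textbf{Step 3: conservation of mass.}
Since $\sum_iG_i=\sum_iw_i=1$, we have
\[
-\sum_i\Lambda_i(\bu)=\sum_ir_i(\bu)\le C\|\bu\|^{1+\alpha}
\]
near $0$. A linear form with this property is zero. Therefore $\sum_ir_i=0$, and
\[
r_i(\bu)=-\sum_{k\ne i}r_k(\bu)\ge-C\|\bu\|^{1+\alpha}.
\]
So $\nabla H$ is differentiable at $\bg^*$. Its derivative is the matrix $A$ with rows $\Lambda_i$, which is symmetric by Schwarz's theorem. The bound $|r_i(\bu)|\le C\|\bu\|^{1+\alpha}$ extends to all $\bu$ because $G$ is bounded. Finally, $r_i(\bu)=r_i(\Pi\bu)$, which allows us to replace $\|\bu\|$ by $\|\bu\|_v$.

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:star} in the non-compact case.}
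For a function $\psi\ge0$ and $\delta\le1$, set
\begin{align*}
\|\psi\|_\star&=\sum_{m\ge0}(1+m)^{d-1}\sup_{m\le\|x\|<m+1}\psi(x),\\
o_\delta(x)&=\sup\{|\rho(x')-\rho(x'')|:x',x''\in B(x,1),\ \|x'-x''\|\le\delta\}.
\end{align*}
Two points at distance at most $1$ lie in a common shell $Q_m$, and a unit ball meets a bounded number of shells. So (B3) gives $\|\rho\|_\star<\infty$ and $\|o_\delta\|_\star\le C\delta^\alpha$, wherever the origin is placed.

The points $z(\theta)$ lie on the fixed hyperplanes $\{\phi_j=0\}$. On each of them, $\sigma$ is the surface measure multiplied by the distance from the hyperplane to the origin. Hence $\sigma(m\le\|tz\|<m+1)\le C(1+m)^{d-2}$ for $|t-1|\le\frac12$. (If $d=1$, only boundedly many $m$ contribute.) It follows that
\begin{equation}\label{eq:shell}
\int_\Theta(1+\|z\|)\,\psi(tz)\,\dd\sigma\le C\|\psi\|_\star ,
\end{equation}
which gives the first bound in \eqref{eq:star}. For the second, let $\delta=|t-1|$. Then
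\[
|\rho(tz)-\rho(z)|\le(1+\|z\|)\big(o_\delta(z)+\delta\rho(z)+\delta\rho(tz)\big).
\]
Indeed, this is clear if $\delta\|z\|>1$. Otherwise the segment $[z,tz]$ lies in $B(z,1)$, and we cut it into $\lceil\|z\|\rceil$ pieces of length at most $\delta$. Integrating and applying \eqref{eq:shell} completes the proof.\qed

\subsection{Restricted strong convexity: proof of Lemma~\ref{lem:rsc}}

We may assume $\osc\bu>0$. Among the entries of $\bu$, choose two consecutive values $a<a+\tau$ with $\tau\ge\osc\bu/M$. Let $\bg=\bg^*+\bu$, $I=I_{\bg^*}$, $J=I_\bg$ and $\phi=(\bg^*)^c-\bg^c$. Testing each minimum with the index of the other gives $u_I\le\phi\le u_J$. With $B=\{u_I\le a<u_J\}$, we obtain
\begin{equation}\label{eq:gap}
\langle\nabla H(\bg),\bu\rangle=\int(u_J-u_I)\,\dd\mu\ge\tau\,\mu(B).
\end{equation}

Consider $F=\min\{\tau,(\phi-a)_+\}$. It equals $\tau$ on $\{u_I>a\}$, a set of mass at least $w_{\min}$. It equals $0$ on $\{u_I\le a\}\setminus B$, a set of mass at least $w_{\min}-\mu(B)$. These two sets cover the complement of $B$, so $\|\nabla F\|\le L\one_B$ almost everywhere on $K$.

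The function $F$ is Lipschitz near $K$ and $\mu$ has a density, so \eqref{PW} applies to $F$ by mollification. Let $\bar F\in[0,\tau]$ be its mean under $\mu(\cdot\mid K)$. Since $\mu(K)\ge1-\frac14w_{\min}$,
\begin{align*}
\tau\big(\tfrac34w_{\min}-\mu(B)\big)
&\le\bar F\,\mu(K\cap\{F=0\})+(\tau-\bar F)\,\mu(K\cap\{F=\tau\})\\
&\le\int_K|F-\bar F|\,\dd\mu\le\Cpw L\,\mu(B).
\end{align*}
Thus $\mu(B)\ge\frac34w_{\min}\tau/(\tau+\Cpw L)$. Insert this in \eqref{eq:gap}, and use $\tau\le\osc\bu$ together with $\|\bu\|_v^2\le\frac M4(\osc\bu)^2\le\frac{M^3}4\tau^2$.\qed

\section{Proofs of the convergence rates}\label{app:rates}

Let $\mathcal F_k=\sigma(X_1,\dots,X_k)$, and write
\[
\bg_k=\bg^*+\bu_k+m_k\one,\qquad \bu_k\perp\one,
\]
so that $\|\bg_k-\bg^*\|_v=\|\bu_k\|$. Since $\bg_k\in\C$, the coordinates where $\bg^*$ equals $\pm(R-\ell)$ show that
\begin{equation}\label{eq:mean}
|m_k|\le\ell+\|\bu_k\|.
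\end{equation}
Clipping is not a contraction for $\|\cdot\|_v$, so we keep track of $m_k$ as well as $\bu_k$.

\subsection{Non-averaged iterates: proof of Theorem~\ref{th:last}}

Let $D_k$ be the distance from $\bg_k$ to $S$. Then $D_k^2=\|\bu_k\|^2+M(|m_k|-\ell)_+^2$, so \eqref{eq:mean} gives
\[
\|\bu_k\|^2\le D_k^2\le(M+1)\|\bu_k\|^2 .
\]
Let $\mathbf x$ be $\bg_k$ minus its nearest point in $S$, and write $\gamma=\gamma_{k+1}$. The map $\Proj_\C$ is $1$-Lipschitz and fixes $S$. By Taylor's formula,
\[
D_{k+1}^{2q}\le\|\mathbf x-\gamma\zeta_{k+1}\|^{2q}\le D_k^{2q}-2q\gamma D_k^{2q-2}\langle\mathbf x,\zeta_{k+1}\rangle+C\gamma^2(D_k+\gamma)^{2q-2}.
\]
By \eqref{eq:rsc}, $\EE[\langle\mathbf x,\zeta_{k+1}\rangle\mid\mathcal F_k]\ge\eta'D_k^2$, where $\eta'=\eta/(M+1)$. By Young's inequality, the last term is at most $\eta'\gamma D_k^{2q}+C\gamma^{q+1}$. Therefore
\[
\EE D_{k+1}^{2q}\le(1-\eta'\gamma_{k+1})\,\EE D_k^{2q}+C\gamma_{k+1}^{q+1}.
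\]
We finish as in \cite{chung}. Since $\gamma_k/\gamma_{k+1}=1+\mathcal O(1/k)$ and $b<1$, for large $k$ we have
\[
0\le(1-\eta'\gamma_{k+1})\gamma_k^q\le(1-\tfrac12\eta'\gamma_{k+1})\gamma_{k+1}^q .
\]
The bound $\EE D_k^{2q}\le C'\gamma_k^q$ then propagates by induction, provided $C'\ge2C/\eta'$ is large enough to start it.\qed

\subsection{Averaged iterates: proof of Theorem~\ref{th:main}}

We first show that the stochastic gradients nearly cancel, despite the clipping.

\begin{lemma}\label{lem:sum}
Under Assumption~\ref{as:A} or~\ref{as:B}, for $b\in(\frac12,1)$, we have $\EE\|\sum_{k=1}^n\zeta_k\|^2=o(n)$.
\end{lemma}

\begin{proof}
Choose $\beta\in(b-\frac12,\frac b2)$ and put $Z=\sup_{k\ge1}k^\beta\|\bu_k\|$. By Theorem~\ref{th:last}, $\EE Z^{2q}\le C_q\sum_kk^{q(2\beta-b)}$, which is finite for large $q$. So $Z$ has all moments, and so does the first index $N$ at which $\varepsilon_k:=Zk^{-\beta}$ is smaller than $\ell$. The rest of the argument is pathwise.

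Write $\bg_k=\bg_{k-1}-\gamma_k\zeta_k-\bp_k$, so that $m_{k-1}=m_k+\langle\bp_k,\one\rangle/M$. Let $k\ge N$. If $\bp_k$ has a positive entry, the corresponding entry of $\bg_k$ is $R$, and so $m_k\ge\ell-\varepsilon_k>0$. Likewise, a negative entry forces $m_k\le-(\ell-\varepsilon_k)<0$. Hence
\[
|m_{k-1}|=|m_k|+\|\bp_k\|_1/M,\qquad\text{and}\qquad |m_k|\ge\ell-\varepsilon_k\ \text{ if }\bp_k\ne0 .
\]
For $n\ge N$, the sequence $(|m_k|)_{k\ge n}$ thus starts at most at $\ell+\varepsilon_n$, by \eqref{eq:mean}, and no step of it can decrease to a value below $\ell-\varepsilon_n$. This gives $\sum_{k>n}\|\bp_k\|_1\le2M\varepsilon_n$.

Set $\bs_k=\bu_k-\sum_{j>k}\Pi\bp_j$. Then $\gamma_k\zeta_k=\bs_{k-1}-\bs_k$, and $\|\bs_k\|\le(2M+1)Zk^{-\beta}$ for $k\ge N$. Bound the first $N$ gradients by $2$ each, and sum the others by parts:
\[
\Big\|\sum_{k=1}^n\zeta_k\Big\|\le2N+CZ\Big(n^{b-\beta}+\sum_{k\le n}k^{b-1-\beta}\Big)\le2N+CZn^{b-\beta}.
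\]
Since $b-\beta<\frac12$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\bar\bu_n=\frac1{n+1}\sum_{k=0}^n\bu_k=\Pi(\bar\bg_n-\bg^*)$. Theorem~\ref{th:last} and Minkowski's inequality give $\|\bar\bu_n\|_{L^2}=\mathcal O(n^{-b/2})$, which is the second assertion.

Now suppose that $f_\mu$ is $\alpha$-Hölder and $b(1+\alpha)>1$. With $\xi_{k+1}=\zeta_{k+1}-\nabla H(\bg_k)$ and $\delta_k=\nabla H(\bg_k)-A\bu_k$, we have
\[
(n+1)A\bar\bu_n=\sum_{k=0}^n\zeta_{k+1}-\sum_{k=0}^n\delta_k-\sum_{k=0}^n\xi_{k+1}.
\]
The first sum is $o(\sqrt n)$ in $L^2$ by Lemma~\ref{lem:sum}. So is the second, since Proposition~\ref{prop:expansion} and Theorem~\ref{th:last} give $\|\delta_k\|_{L^2}=\mathcal O(k^{-b(1+\alpha)/2})$. The third is a martingale, whose increments have covariance $\EE\,\Sigma(\bg_k)$. This tends to $\Sigma$, because $G$ is bounded and continuous and $\bu_k\to0$ in probability. Multiplying by $A^+$, we obtain
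\[
(n+1)^2\,\EE\|\bar\bu_n\|^2=(n+1)\tr(A^+\Sigma A^+)+o(n).
\]
Finally, $\tr(A^+\Sigma A^+)\le\tr(\Sigma)/\lambda^2=(1-\|\bw\|^2)/\lambda^2$.
\end{proof}

\section{Minimax estimation of OT quantities}

\subsection{Stability: proof of Theorem~\ref{th:stab}}

The gradient of $c_i-c_j$ is bounded away from $0$. By the coarea formula, $C_\mu$ is finite as soon as the density has uniformly bounded integrals over the level sets of $c_i-c_j$. Under Assumption~\ref{as:A}, work in the chart $\X_i$. There the density is bounded, and each level set lies in the boundary of a convex subset of $\X_i$, so its area is at most that of $\partial\X_i$. Under Assumption~\ref{as:B}, the level sets are hyperplanes, and the integrals are at most $C\|f_\mu\|_\star$.

If $I_\bg(x)=i\ne j=I_{\bg'}(x)$, then $g_i'-g_j'\le c_i(x)-c_j(x)\le g_i-g_j$. This interval has length at most $\osc(\bg-\bg')$. Summing over pairs gives
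\[
\mu(I_\bg\ne I_{\bg'})\le C_\mu M^2\osc(\bg-\bg'),
\]
and the bound on the maps follows. For the cost, put $\bu=\bg-\bg^*$. Convexity and the identity in \eqref{eq:gap} give
\[
H(\bg)-H(\bg^*)\le\langle\nabla H(\bg),\bu\rangle\le\osc(\bu)\,\mu(I_\bg\ne I_{\bg^*}).\tag*{\qed}
\]

\subsection{Lower bounds: proof of Theorem~\ref{th:minimax}}

We use Le Cam's two-point method, as in \cite{ggvw}. Take $\mu_\pm=\mathcal N(\pm\delta,1)$ with $\delta=1/(2\sqrt n)$. The laws of the two samples have Kullback--Leibler divergence $2n\delta^2=\frac12$, so their total variation distance is at most $\frac12$ by Pinsker's inequality. The sum of the two risks is therefore at least half the smallest possible sum of the two losses.

The two OT maps are the indicators of $\{x>\pm\delta\}$. They differ by $1$ on $(-\delta,\delta)$, where both densities are bounded below by an absolute constant. So the two losses of any map sum to at least a constant times $2^{-p}\delta$. The two potentials satisfy $g_2^*-g_1^*=\frac12\mp\delta$, so they are at squared distance $2\delta^2$ for $\|\cdot\|_v$. The two losses of any vector then sum to at least $\delta^2$.\qed

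\section{Further details on the assumptions}\label{app:examples}

The following two examples justify Remarks~\ref{rem:statement} and~\ref{rem:map}. They are not used in the proofs above.

In both, the cost is quadratic and $M=2$. The atoms $y_1,y_2$ are at $-\frac12$ and $\frac12$ on the first axis, whose coordinate we call $s$. We take $w_1=\mu(s\le0)$ and $\bg_0=0$. Then $\bg^*=0$, $\bg_k=(v_k/2,-v_k/2)$ and $\LL_1(\bg_k)=\{s\le v_k\}$. The next value $v_{k+1}$ is $v_k-2\gamma_{k+1}(\one_{s_{k+1}\le v_k}-w_1)$, clipped to $[-2R,2R]$.

\paragraph{The map rate needs a bounded density.}
Let $f_\mu(s)=\frac18|s|^{-3/4}$ on $[-1,1]$. This density is bounded below on an interval, so Assumption~\ref{as:A} holds. Each unclipped step has length $\gamma_{k+1}$, so $\max(|v_k|,|v_{k+1}|)\ge\gamma_{k+1}/2$ for large $k$. Moreover,
\[
\|T(\bg_k)-T_{\mu,\nu}\|_{L^p(\mu)}^p=\tfrac12\min(|v_k|,1)^{1/4}.
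\]
The risk is therefore not $\mathcal O(k^{-b/2})$.

\paragraph{The Hölder condition must hold in the summed form.}
Let $d=2$ and $h(y)=\frac32(1+|y|)^{-4}$. Let $\varphi$ be an even Lipschitz probability density, constant near $0$ and positive exactly on $(-1,1)$. Define
\[
f_\mu(s,y)=\varphi(s)\big[h(y)+\operatorname{sgn}(s)\min\{|s|,h(y)/2\}\big].
\]
This is a Lipschitz probability density with a finite second moment. It satisfies (B2) on a large rectangle inside $\{|s|<1\}$. It satisfies (B3) with $\omega(\delta)=\sqrt\delta$, because $\sup_{Q_m}f_\mu\le C(1+m)^{-4}$ and $\omega_m(\delta)\le C\min\{\delta,(1+m)^{-4}\}$. We show that the mean squared error of $\bar\bg_n$ is not $\mathcal O(1/n)$ for $b\in(\frac12,\frac47)$.

Let $\kappa$ denote small positive constants. For small $|s|$ we have $\int\min\{|s|,h/2\}\,\dd y\ge\kappa|s|^{3/4}$. Hence, for $|v|\le2R$,
\begin{equation}\label{eq:bias}
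\mu(s\le v)-w_1\ge\varphi(0)v+\kappa|v|^{7/4}-Cv^2 .
\end{equation}
Also $|\mu(s\le v)-w_1|\le C|v|$, and each unclipped step has length at least $2w_{\min}\gamma_{k+1}$. By Theorem~\ref{th:last}, clipping has probability $\mathcal O(\gamma_k^3)$. So, for large $k$,
\[
\EE v_{k+1}^2\ge(1-C\gamma_{k+1})\,\EE v_k^2+\kappa\gamma_{k+1}^2,
\]
and by induction $\EE v_k^2\ge\kappa\gamma_k$. Since $\EE v_k^4\le C\gamma_k^2$, Hölder's inequality gives $\EE|v_k|^{7/4}\ge\kappa\gamma_k^{7/8}$.

By Lemma~\ref{lem:sum}, $\sum_{k\le n}\EE[\mu(s\le v_k)-w_1]=o(\sqrt n)$. Summing \eqref{eq:bias} and using $7b/8<\frac12$, we get $\EE\bar v_n\le-\kappa n^{-7b/8}$ for large $n$. Thus $\EE\|\bar\bg_n-\bg^*\|_v^2\ge\kappa n^{-7b/4}$, and $7b/4<1$.

\end{document}
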